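\documentclass[10pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nt}[1]{\|#1\|_T}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pp}{\textsc{Push-Pull}}
\newcommand{\pr}{\operatorname{par}}
\newcommand{\nx}{\operatorname{nxt}}

\title{On the Optimal Rate and Transient Time of the Push-Pull Method\\ for Decentralized Optimization over Digraphs}
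\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic \pp{} is known to achieve linear speedup over strongly connected digraphs, but the number of iterations needed before the speedup appears has not been determined. For smooth nonconvex problems we prove the rate
$\sigma\sqrt{L\Delta/(nT)}+(\nu\sigma L\Delta/T)^{2/3}+\mu L\Delta/T$,
where $\nu$ and $\mu$ are explicit functions of the two weight matrices. In the network metrics $s_A,s_B,c$ of Liang, Luo and Yuan, the transient time drops from at least $n^7s_A^4s_B^5/c^4$ in their bound to $n^3(s_As_B\min\{s_A,s_B\})^2/c^4$. We show that all three terms and this transient time are optimal in the worst case, for all sizes of $s_A,s_B$ and all $c\le1$. On each individual network, the two noise terms are tight once they dominate. Finally, every strongly connected digraph of diameter $D$ admits weights for which unmodified \pp{} has the rate $\sigma\sqrt{L\Delta/(nT)}+DL\Delta/T$. This matches the known lower bound for decentralized first-order methods on graphs of diameter $D$.
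\end{abstract}

\section{Introduction}
We consider $n$ nodes that communicate along the edges of a directed graph (digraph) in order to solve
\begin{equation}\label{eq:prob}
\min_{x\in\RR^d}\quad f(x):=\frac1n\sum_{i=1}^nf_i(x),\qquad f_i(x)=\EE_{\xi_i\sim\mathcal D_i}[F_i(x;\xi_i)].
\end{equation}
The losses $f_i$ are smooth, possibly nonconvex, and may differ from node to node. In each iteration, a node draws one stochastic gradient and exchanges messages with its neighbors. The benchmark is centralized stochastic gradient descent (SGD), which averages all $n$ gradients at every step. This paper studies how long the \pp{} method needs to catch up with that benchmark.

\subsection{Decentralized algorithms over digraphs}
Doubly stochastic weights are hard to construct on a digraph. Methods that use only column-stochastic weights, or only row-stochastic weights, correct the resulting imbalance with an auxiliary iteration. Combined with multiple gossip rounds, both kinds attain optimal or nearly optimal rates \cite{liang-col,liang-row}. The \pp{} or AB method \cite{pu,xin} needs no such correction. It mixes models with a row-stochastic matrix $A$ and gradient trackers with a column-stochastic matrix $B$. Its stochastic version appears in \cite{sab}, and a variance-reduced version, which requires a stronger smoothness assumption, in \cite{dong}.

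\subsection{Linear speedup and transient time}
A method has \emph{linear speedup} if its squared gradient norm eventually decays like $1/\sqrt{nT}$. The number of iterations after which this happens is its \emph{transient time}.

Liang, Luo and Yuan \cite{lly} proved linear speedup for \pp{} on every strongly connected digraph by a multi-step descent analysis. You and Pu \cite{youpu} analyzed the method under a weaker connectivity assumption and obtained linear speedup under a condition on certain matrix series. Wang, He, Alghunaim and Yuan \cite{wang} treated periodic networks. For static networks, their results give the leading term with an $O(1/T)$ remainder, and identify the exact leading constant on a quadratic problem. None of these works matches its network-dependent terms with a lower bound.

More is known for special weights. For doubly stochastic $A=B$, Koloskova, Lin and Stich \cite{kls} sharpened the dependence on the spectral gap. Alghunaim, Cai and Sayed \cite{acs} obtained full-spectrum bounds for strongly convex problems, with matching lower bounds for the noise terms on a symmetric family. With $0$--$1$ weights, You and Pu proved transient time $\tilde O(n)$ on $B$-ary trees \cite{btpp} and a polynomial transient time on general spanning trees \cite{stpp}. The works \cite{youpu,kls,acs,btpp,stpp} order the mixing and descent steps slightly differently from the recursion of \cite{lly}, which is the one studied here.

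\subsection{Motivation and main results}
Two questions remain.
\begin{itemize}
\item[Q1.] How does the iteration complexity of \pp{} depend on $A$ and $B$?
\item[Q2.] With well-chosen weights, can \pp{} be as fast as any decentralized method?
\end{itemize}
For Q1, Theorem~\ref{thm:upper} gives a three-term rate. Theorem~\ref{thm:minimax} shows that it is the exact worst-case complexity, up to absolute constants, under prescribed upper bounds on the metrics $s_A$, $s_B$ and $1/c$ of \cite{lly}. Theorem~\ref{thm:each} shows that its noise terms are tight on every network. The lower bounds hold for every constant stepsize. Theorem~\ref{thm:tree} answers Q2 affirmatively, in the worst case over graphs of a given diameter. Table~\ref{tab} summarizes the comparison.

\begin{table}[t]
\centering
\caption{Guarantees for stochastic nonconvex \pp{} on static digraphs. Transient times are in units of $L\Delta/\sigma^2$, $s_{\min}=\min\{s_A,s_B\}$, and $D$ is the diameter.}\label{tab}
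\begin{tabular}{llll}
\toprule
\textbf{Analysis}&\textbf{Weights}&\textbf{Transient time bound}&\textbf{Matching lower bound}\\\midrule
\cite{lly}&general&$n^7s_A^4s_B^5/c^4$ or larger&none\\
\cite{wang}&general&network-dependent constant&leading term\\
Theorems \ref{thm:upper}, \ref{thm:minimax}&general&$n^3(s_As_Bs_{\min})^2/c^4$&all three terms\\\midrule
\cite{stpp}&spanning trees&polynomial in $n$&none\\
Theorem \ref{thm:tree}&lazy spanning trees&$nD^2$&all methods \cite{ludesa}\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:not} fixes the setting, and Section~\ref{sec:filter} explains the method of analysis. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds. Section~\ref{sec:top} applies them to specific topologies and to the choice of weights. Proofs are collected in the appendices.

\section{Notations, Algorithm, Assumptions and Metrics}\label{sec:not}
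\textbf{Notations.} Let $n\ge2$, let $\one$ be the all-ones vector, and put $J=\one\one^\top/n$. For a matrix, $\norm{\cdot}_p$ is the operator norm on $\ell_p$. Bold letters stack one row per node. The rows of $\vg^{(t)}$ and $\nabla f(\vx^{(t)})$ are $\nabla F_i(x_i^{(t)};\xi_i^{(t)})$ and $\nabla f_i(x_i^{(t)})$. We write $\vxi^{(t)}=\vg^{(t)}-\nabla f(\vx^{(t)})$ for the noise, and $\bar g,\overline{\nabla f},\bar\xi$ for the row averages. The symbols $\lesssim$ and $\asymp$ hide absolute constants, and $C$ denotes a sufficiently large absolute constant.

A \emph{kernel} $M=(M_t)_{t\ge0}$ is identified with the power series $\sum_tM_tz^t$. It acts on sequences by $(M\va)^{(t)}=\sum_{k=0}^tM_k\va^{(t-k)}$, so $z$ is the one-step delay.

\smallskip\noindent\textbf{Push-Pull algorithm.} All nodes start from the same point, which we take to be the origin, and $\vy^{(0)}=\vg^{(0)}$. The updates are
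\begin{equation}\label{eq:pp}
\vx^{(t+1)}=A\vx^{(t)}-\alpha\vy^{(t)},\qquad \vy^{(t+1)}=B\vy^{(t)}+\vg^{(t+1)}-\vg^{(t)}.
\end{equation}

\noindent\textbf{Assumptions.} The following conditions are in force throughout.
\begin{assumption}[\textsc{Weight matrices}]\label{as:net}
$A$ is row-stochastic and $B$ is column-stochastic. Their powers converge to $A_\infty=\one\pi_A^\top$ and $B_\infty=\pi_B\one^\top$, and $c:=n\pi_A^\top\pi_B>0$.
\end{assumption}
\begin{assumption}[\textsc{Gradient oracle}]\label{as:noise}
Conditionally on the past, the rows of $\vxi^{(t)}$ are independent, have mean zero, and have expected squared norm at most $\sigma^2$.
\end{assumption}
\begin{assumption}[\textsc{Smoothness}]\label{as:smooth}
Each $\nabla f_i$ is $L$-Lipschitz, $f(0)-\inf f\le\Delta$, and $\norm{\nabla f_i(0)}^2\le2L\Delta$ for all $i$.
\end{assumption}
Assumption~\ref{as:net} covers the strongly connected weights of \cite{lly} and also spanning trees with a common root. The convergence in it is automatically geometric. Assumption~\ref{as:smooth} follows from the condition $f_i(0)-\inf f_i\le\Delta$ used in \cite{lly}. Every hard problem that we construct satisfies that stronger condition, so our bounds for \pp{} hold for either class.

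We write $\gamma=c\alpha$, $\hat x^{(t)}=\pi_A^\top\vx^{(t)}$ and $\hat\vx=A_\infty\vx$. A stepsize is \emph{$(\epsilon,T)$-successful} if $\min_{t<T}\EE\norm{\nabla f(\hat x^{(t)})}^2\le\epsilon$ for every problem, in any dimension, that satisfies Assumptions~\ref{as:noise} and~\ref{as:smooth}. The \emph{complexity} $N_\epsilon$ of $(A,B)$ is the least $T$ for which such a stepsize exists. The \emph{transient time} $\cT$ is the infimum of the numbers $\cT'$ with the following property: for all $L,\Delta,\sigma>0$ and $T\ge\cT'L\Delta/\sigma^2$, some stepsize is $(2\sigma\sqrt{L\Delta/(nT)},T)$-successful.

\smallskip\noindent\textbf{Metrics.} Put $\tilde A_t=A^t-A_\infty$ and $\tilde B_t=B^t-B_\infty$. As in \cite{lly}, let
\[
s_A=\max\Big\{\sum_{t\ge0}\norm{\tilde A_t}_2,\ \sum_{t\ge0}\norm{\tilde A_t}_2^2\Big\},
\]
and define $s_B$ likewise. Our finer metrics are built from the kernels
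\[
U=c^{-1}A_\infty\tilde B,\qquad V=c^{-1}\tilde AB_\infty,\qquad S=c^{-1}\tilde A\tilde B,\qquad R=U+V+(1-z)S.
\]
Closely related series are used in \cite{youpu}. For $p\in\{1,2\}$ set
\[
[M]_p=\sum_t\norm{M_t}_p,\qquad \ip{M}_p=\Big(\frac1n\sum_{i=1}^n\Big(\sum_t\norm{e_i^\top M_t}^2\Big)^{p/2}\Big)^{1/p},
\]
and define
\begin{equation}\label{eq:metrics}
\nu_p=\ip{U}_p+\ip{R}_p,\qquad \mu_p=\max\big\{1,\ [U]_p,\ [V]_p,\ [(1-z)S]_p,\ [S]_p^{1/2}\big\}.
\end{equation}
The quantity $\nu_p$ measures how much the network amplifies noise, and $\mu_p$ limits the stepsize.

\begin{proposition}[\textsc{Relation with existing metrics}]\label{prop:metrics}
With $s_{\min}=\min\{s_A,s_B\}$,
\[
\nu_1\le\nu_2\le\frac{8\sqrt{s_As_Bs_{\min}}}{c},\qquad \mu_2\le\frac{4s_As_B}{c}.
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:lin}.\end{proof}

\section{Push-Pull as a Filtered Form of Centralized SGD}\label{sec:filter}
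\subsection{An exact representation}
The two recursions in \eqref{eq:pp} read $(I-zA)\vx=-\alpha z\vy$ and $(I-zB)\vy=(1-z)\vg$. Moreover,
\[
(I-zA)^{-1}=\frac{A_\infty}{1-z}+\tilde A,\qquad (I-zB)^{-1}=\frac{B_\infty}{1-z}+\tilde B,\qquad A_\infty B_\infty=cJ.
\]
Multiplying out gives
\begin{equation}\label{eq:Phi}
\Phi:=c^{-1}(1-z)(I-zA)^{-1}(I-zB)^{-1}=\frac{J}{1-z}+R,\qquad\text{that is,}\quad\Phi_t=J+R_t.
\end{equation}
Since $A_\infty\tilde A=0$, we conclude that
\begin{equation}\label{eq:rep}
\vx=-\gamma z\Phi\vg,\qquad \hat\vx=-\gamma z\Big(\frac{J}{1-z}+U\Big)\vg,\qquad \vx-\hat\vx=-\gamma z\big(V+(1-z)S\big)\vg.
\end{equation}
The term $J/(1-z)$ is the centralized SGD update, and all the other kernels are summable. In particular, the persistent one-step residual identified in \cite{lly} is $-\gamma(1-z)U\vg$. It is a time difference, so it does not accumulate.

\subsection{A reference sequence with a restoring term}
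It is tempting to compare $\hat x$ with the running sum of the averaged gradients. The two differ by $\gamma zU\vg$. With heterogeneous data, this contains the local gradients, which need not be small even at a stationary point. We therefore pull the reference sequence slowly towards $\hat x$:
\begin{equation}\label{eq:w}
w^{(0)}=0,\qquad w^{(t+1)}=w^{(t)}-\gamma\bar g^{(t)}+\theta(\hat x^{(t)}-w^{(t)}),\qquad\theta:=\gamma L.
\end{equation}
Define the scalar kernels
\[
K=\frac1{1-z+\theta z},\qquad H=(1-z)K=1-\theta zK.
\]
Subtracting \eqref{eq:w} from the recursion for $\hat x$ in \eqref{eq:rep}, and writing $\mathbf w$ for $n$ copies of $w$, gives
\begin{equation}\label{eq:gap}
\hat\vx-\mathbf w=-\gamma zUH\vg.
\end{equation}
The filter $H$ removes slowly varying inputs. Hence only the \emph{changes} of the local gradients matter, and smoothness controls those. A single-step descent argument then applies to $w$.

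\begin{remark}[Related techniques]
Virtual iterates go back at least to \cite{mania}. The restoring term in \eqref{eq:w} is a smooth analogue of the restarted virtual iterates of \cite{corr}, and a different corrected iterate for \pp{} is used in \cite{wang}. The view of a gradient method as a linear filter in feedback with the gradient is standard \cite{lrp}.
\end{remark}

\section{Achieving the Optimal Rate for Push-Pull}\label{sec:upper}
Fix $T$ and $p\in\{1,2\}$, and write $\nu=\nu_p$ and $\mu=\mu_p$. For a random sequence $a$ and a stacked sequence $\va$, let
\[
\nt{a}^2=\frac1T\sum_{t<T}\EE\norm{a^{(t)}}^2,\qquad\nt{\va}=\Big(\frac1n\sum_i\nt{a_i}^p\Big)^{1/p}.
\]
Put $u=\overline{\nabla f}-L(\hat x-w)$, so that $w^{(t+1)}=w^{(t)}-\gamma(u^{(t)}+\bar\xi^{(t)})$. The analysis involves three numbers:
\[
G=\nt{u},\qquad E=L\nt{\hat x-w}+L\nt{\vx-\hat\vx},\qquad Q=\Big(\frac{\Delta}{\gamma T}+\frac{\gamma L\sigma^2}{2n}\Big)^{1/2}.
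\]

\subsection{Supporting lemmas}
The following lemmas assume $\theta\le1$. They are proved in Appendix~\ref{app:upper}.
\begin{lemma}[\textsc{Descent}]\label{lem:descent}
$G\le(1+\theta)(Q+2E)$.
\end{lemma}
\begin{lemma}[\textsc{Variation of the local gradients}]\label{lem:var}
$\nt{H\nabla f(\vx)}\le2E+3G+5Q$.
\end{lemma}
\begin{lemma}[\textsc{Deviation}]\label{lem:dev}
With $\eta=\theta\mu$, we have $E\le3\theta\nu\sigma+\eta(G+E)+\eta(2+\eta)\nt{H\nabla f(\vx)}$.
\end{lemma}

\subsection{Main convergence theorem}
\begin{theorem}\label{thm:upper}
Let $p\in\{1,2\}$. If $\gamma L\mu_p\le1/40$, then for every $T\ge1$,
\begin{equation}\label{eq:main}
\nt{\nabla f(\hat x)}+L\nt{\vx-\hat\vx}\le(1+150\gamma L\mu_p)\Big(\frac{\Delta}{\gamma T}+\frac{\gamma L\sigma^2}{2n}\Big)^{1/2}+25\gamma L\nu_p\sigma.
\end{equation}
The choice $\gamma=\min\big\{\big(\frac{2n\Delta}{L\sigma^2T}\big)^{1/2},\big(\frac{\Delta}{L^2\nu_p^2\sigma^2T}\big)^{1/3},\frac1{40L\mu_p}\big\}$ gives
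\begin{equation}\label{eq:rate}
\frac1T\sum_{t<T}\EE\norm{\nabla f(\hat x^{(t)})}^2\lesssim\sigma\sqrt{\frac{L\Delta}{nT}}+\Big(\frac{\nu_p\sigma L\Delta}{T}\Big)^{2/3}+\frac{\mu_pL\Delta}{T}.
\end{equation}
If $\sigma>0$, the left side is also at most $(\sqrt2+o(1))\,\sigma\sqrt{L\Delta/(nT)}$ as $T\to\infty$. Furthermore, $\cT\lesssim n(\mu_p+n\nu_p^2)^2$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:upper}.\end{proof}

Combining Theorem~\ref{thm:upper} with Proposition~\ref{prop:metrics} and $c\le n$, we obtain for $\epsilon\le L\Delta$
\begin{equation}\label{eq:s}
N_\epsilon\lesssim\frac{L\Delta}{\epsilon}\Big(\frac{\sigma^2}{n\epsilon}+\frac{\sqrt{s_As_Bs_{\min}}}{c}\,\frac{\sigma}{\sqrt\epsilon}+\frac{s_As_B}{c}\Big),\qquad
\cT\lesssim\frac{n^3(s_As_Bs_{\min})^2}{c^4}.
\end{equation}

\noindent\textbf{Comparison with existing analyses.} In the main theorem of \cite{lly}, the coefficient of $L\Delta/T$ is at least $n^3s_A^2s_B^{5/2}/c^2$. That bound therefore shows linear speedup only after order $n^7s_A^4s_B^5/c^4$ iterations. In \eqref{eq:s} the coefficient is $s_As_B/c$. The leading constant also drops from $44$ to $\sqrt2$. This constant cannot be lowered. Indeed, \eqref{eq:main} also bounds the gradient at the arithmetic mean of the iterates, and $\sqrt2$ is the exact constant for that quantity on a quadratic problem \cite{wang}.

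\section{Matching Lower Bounds}\label{sec:lower}
The first term of \eqref{eq:rate} is known to be necessary. By \cite[Theorem~1]{arjevani}, if $L\Delta/\epsilon\ge C$, every zero-respecting algorithm needs order $L\Delta\sigma^2/\epsilon^2$ stochastic gradients, on some $L$-smooth function with initial gap at most $\Delta$, before it queries a point with $\EE\norm{\nabla f}\le\sqrt\epsilon$. With all $f_i$ equal, \pp{} is such an algorithm. It makes $n+1$ queries per iteration if $\hat x^{(t)}$ is counted. Hence
\begin{equation}\label{eq:known}
N_\epsilon\gtrsim\frac{L\Delta\sigma^2}{n\epsilon^2}\qquad\text{whenever }L\Delta/\epsilon\ge C.
\end{equation}
We now treat the two network-dependent terms. All proofs for this section are in Appendix~\ref{app:lower}.

\subsection{Supporting lemmas}
The first lemma rules out small stepsizes.
\begin{lemma}[\textsc{Slow descent}]\label{lem:slow}
If $\epsilon\le L\Delta/2$ and $\alpha$ is $(\epsilon,T)$-successful, then $T\ge\Delta/(4\gamma\epsilon)-[U]_2$.
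\end{lemma}

The second lemma rules out stepsizes for which the nodes stray far from the minimizer of a quadratic. It places a large gradient in a region that $\hat x$ visits but no node does. Drori and Shamir \cite{drori} used constructions in a similar spirit for single-node SGD.

\begin{lemma}[\textsc{Hidden gradient}]\label{lem:hide}
There is an absolute constant $C_0$ with the following property. Fix $\alpha>0$ and $T,k\ge1$. Put $\bar r=C_0\sqrt\epsilon/L$, and let $r_1,\dots,r_n>0$ have mean $\bar r$ and satisfy $kLr_i^2\le\Delta$. Let $\va^{(t)}$ be the iterates of \eqref{eq:pp} for
\[
q_i(a)=\tfrac L4\norm a^2+\ip{\zeta_i,a},\qquad\sum_i\zeta_i=0,\qquad\norm{\zeta_i}^2\le L\Delta/2,
\]
with independent additive noise of variance at most $\sigma^2$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\EE\norm{\hat a^{(t)}}^2\ge\bar r^2$ for all $k\le t<T$;
\item[(ii)] with probability at least $1/2$, $\norm{a_i^{(t)}}\ge r_i$ for all $i$ and all $k\le t<T$.
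\end{itemize}
Then $\alpha$ is not $(\epsilon,T)$-successful.
\end{lemma}

For an integer $k\ge1$, define
\[
h_0^2=\sum_{t<k}\norm{\pi_A^\top\Phi_t}^2,\qquad h_i^2=\sum_{t<k}\norm{e_i^\top\Phi_t}^2,\qquad\bar h=\frac1n\sum_{i=1}^nh_i,
\]
and put
\[
\Sigma_k=h_0+\bar h,\qquad m_k=k+\sum_{t<k}\norm{R_t}_2,\qquad\varrho_k=\max_{i\ge1}h_i/\bar h\le n.
\]
All the $h_i$ are positive because $\Phi_0=I/c$.

\begin{lemma}[\textsc{Noise amplification}]\label{lem:noise}
For every network and every $k\ge1$, the following hold.
\begin{itemize}
\item[(a)] If $\sigma\Sigma_k\ge Cm_k\sqrt\epsilon$ and $L\Delta/\epsilon\ge C(\varrho_k^2k+[U]_2)$, then $N_\epsilon\gtrsim L\Delta\sigma\Sigma_k/\epsilon^{3/2}$.
\item[(b)] If $n\Sigma_k^2\ge Cm_k$, then $\cT\gtrsim n^3\Sigma_k^4$.
\end{itemize}
\end{lemma}

\subsection{Optimality of the rate}
\begin{theorem}[\textsc{Worst-case optimality}]\label{thm:minimax}
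Let $n$ be a multiple of $4$, let $\tau_A,\tau_B\ge1$, and let $c\in(0,1]$. There are entrywise positive matrices $A,B$ with this value of $c$, with $\tau_A\le s_A\le2\tau_A$ and $\tau_B\le s_B\le2\tau_B$, such that
\[
N_\epsilon\asymp\frac{L\Delta}{\epsilon}\Big(\frac{\sigma^2}{n\epsilon}+\frac{\sqrt{s_As_Bs_{\min}}}{c}\,\frac{\sigma}{\sqrt\epsilon}+\frac{s_As_B}{c}\Big)
\quad\text{and}\quad
\cT\asymp\frac{n^3(s_As_Bs_{\min})^2}{c^4}.
\]
The first relation holds for every $\sigma\ge0$, provided that $L\Delta/\epsilon\ge Cc^{-1}\tau_{\max}\log(2\tau_{\max})$, where $\tau_{\max}=\max\{\tau_A,\tau_B\}$.
\end{theorem}
The network in this theorem has many eigenvalues near $-1$. The cubic noise amplification caused by such eigenvalues was found in \cite{acs} for symmetric $A=B$.

For an individual network, the relevant noise metric is $\nu_1$. Let $k_\star$ be the least $k$ such that restricting the time sums in $\nu_1$ to $t<k$ leaves at least $\nu_1/2$. Put $\bar\mu=\max\{\mu_1,\mu_2,k_\star\}$.

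\begin{theorem}[\textsc{Tightness on every network}]\label{thm:each}
Let $(A,B)$ satisfy Assumption~\ref{as:net}, and put $\Lambda=\sigma^2/(n\epsilon)+\nu_1\sigma/\sqrt\epsilon$.
\begin{itemize}
\item[(a)] If $\Lambda\ge C\bar\mu$ and $L\Delta/\epsilon\ge Cn^2\bar\mu$, then
$\displaystyle N_\epsilon\asymp\frac{L\Delta\sigma^2}{n\epsilon^2}+\frac{\nu_1\sigma L\Delta}{\epsilon^{3/2}}$.
\item[(b)] If $n\nu_1^2\ge C\bar\mu$, then $\cT\asymp n^3\nu_1^4$.
\item[(c)] If $c\le\sqrt n/C$, then $\cT\gtrsim n^3/c^4$.
\end{itemize}
\end{theorem}
Part (c) shows that a small overlap between the two Perron vectors always slows the method, however fast $A$ and $B$ mix.

\section{Specific Topologies and Optimal Weights}\label{sec:top}
Proofs for this section are in Appendix~\ref{app:top}.

\subsection{Doubly stochastic weights}
\begin{proposition}\label{prop:ds}
Let $A=B=W$ be doubly stochastic, and put $\cV=\sum_t\norm{R_t}_F^2$. Then $\cT\lesssim n\cV^2$. If $W$ is normal, with eigenvalues $\lambda_1=1,\lambda_2,\dots,\lambda_n$, then
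\[
\cV=\sum_{j=2}^n\frac{2|1-\lambda_j|^2}{(1-|\lambda_j|^2)^3}.
\]
With equal weights on each node and its in-neighbors, the transient times for large $n$ are as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Graph&exponential, $n=2^m$&square torus&undirected ring&directed ring\\\midrule
$\cT$&$\Theta(n^3)$&$\Theta(n^3\log^2n)$&$\Theta(n^5)$&$\Theta(n^9)$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}
An eigenvalue sum of this kind was computed in \cite{acs} for the strongly convex setting.

\subsection{Weights that make Push-Pull optimal}
Let $\mathcal G$ be a strongly connected digraph of diameter $D$, and fix a root $r$. For $i\ne r$, let $\pr(i)$ be the predecessor of $i$ on a shortest path from $r$ to $i$. Let $\nx(i)$ be the successor of $i$ on a shortest path from $i$ to $r$. Put $\pr(r)=\nx(r)=r$, and define
\begin{equation}\label{eq:tree}
A=\frac12\Big(I+\sum_ie_ie_{\pr(i)}^\top\Big),\qquad B=\sum_je_{\nx(j)}e_j^\top.
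\end{equation}
These are the spanning-tree weights of \cite{stpp}, except that $A$ is made lazy.

\begin{theorem}\label{thm:tree}
The weights \eqref{eq:tree} satisfy $\mu_2\le9D$ and $\nu_2\le11\sqrt{D/n}$. With the stepsize of Theorem~\ref{thm:upper}, they give
\[
\frac1T\sum_{t<T}\EE\norm{\nabla f(\hat x^{(t)})}^2\lesssim\sigma\sqrt{\frac{L\Delta}{nT}}+\frac{DL\Delta}{T},\qquad\cT\lesssim nD^2.
\]
\end{theorem}

Lu and De Sa \cite[Theorem~1]{ludesa} show that, for each $n$ and $D<n$, there is a graph of diameter $D$ on which every zero-respecting decentralized method needs order $L\Delta\sigma^2/(n\epsilon^2)+DL\Delta/\epsilon$ iterations. Theorem~\ref{thm:tree} attains this bound with one sample and one communication round per iteration, and with no logarithmic factor.

Our condition on $\nabla f_i(0)$ does not affect this comparison. The first term of the lower bound is already needed for identical $f_i$. The second is needed with exact gradients, and in that case $O(D)$ rounds suffice to replace $f_i$ by $f_i-\ip{\nabla f_i(0)-\nabla f(0),\cdot}$, which satisfies the condition.

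\begin{remark}[Laziness is needed]\label{rem:lazy}
On the directed ring, the weights \eqref{eq:tree} give $\cT\lesssim n^3$. If $A$ is replaced by the $0$--$1$ matrix $\sum_ie_ie_{\pr(i)}^\top$, then $\cT\gtrsim n^5$ for large $n$. In that case models and trackers travel in the same direction at the same speed, and the noise adds up coherently.
\end{remark}

\section{Conclusion}
We have determined the worst-case complexity and transient time of stochastic \pp{} under upper bounds on $s_A$, $s_B$ and $1/c$, and its noise-dominated complexity on every network. Lazy spanning-tree weights make the method optimal in terms of the number of nodes and the diameter.

Two points remain open. We do not identify the exact noise-free coefficient of each individual network: $\mu_p$ is an upper bound that is sharp in the worst case. We also do not claim that \eqref{eq:s} is sharp when $c$ is much larger than $1$, although Theorems~\ref{thm:upper} and~\ref{thm:each} apply there. Our lower bounds for \pp{} concern constant stepsizes.

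\appendix
\section{Linear Algebra Inequalities}\label{app:lin}
\begin{lemma}[\textsc{Filter bounds}]\label{lem:filter}
For every kernel $M$ and stacked sequence $\va$,
\[
\nt{M\va}\le[M]_p\nt{\va},\qquad\nt{M\vxi}\le\sigma\ip{M}_p.
\]
If $\theta\le1$, then $\sum_t|K_t|=1/\theta$, $\sum_tK_t^2\le1/\theta$ and $\sum_t|H_t|\le2$.
\end{lemma}
\begin{proof}
A delay does not increase $\nt{\cdot}$. The rows of $\va$ lie in a Hilbert space, so a constant matrix $M_t$ multiplies $\nt{\va}$ by at most $\norm{M_t}_p$. For $p=1$ this is the triangle inequality, and for $p=2$ it holds coordinate by coordinate. Summing over $t$ gives the first bound. The second follows because the noise vectors at distinct node-time pairs are orthogonal in $L^2$. The last claims follow from $K_t=(1-\theta)^t$ and $H=1-\theta zK$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metrics}]
The matrix $I-A_\infty$ is a nonzero projection. Hence $s_A\ge1$ and $\norm{A_\infty}_2\le1+\norm{\tilde A_0}_2\le2\sqrt{s_A}$, and the same holds for $B$. It follows that $c=\norm{A_\infty B_\infty}_2\le4s_As_B$. Since $[U]_2,[V]_2\le2s_As_B/c$ and $[S]_2\le s_As_B/c$, the bound on $\mu_2$ follows.

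Next, put $|M|=(\sum_t\norm{M_t}_2^2)^{1/2}$, so that $\ip M_1\le\ip M_2\le|M|$. We have $|U|,|V|\le2\sqrt{s_As_B}/c$. Young's convolution inequality gives $|S|\le c^{-1}\min\{s_A\sqrt{s_B},s_B\sqrt{s_A}\}$. Therefore
\begin{equation}\label{eq:Rnorm}
\nu_2\le|U|+|R|\le2|U|+|V|+2|S|\le8\sqrt{s_As_Bs_{\min}}/c.\qedhere
\end{equation}
\end{proof}

\section{Proof of the Upper Bound}\label{app:upper}
All second moments are finite, by induction on $t$. Smoothness and the definition of $u$ give
\begin{equation}\label{eq:basic}
\nt{u-\nabla f(\hat x)}\le E,\qquad\nt{u-\nabla f(w)}\le2E,\qquad\nt{\overline{\nabla f}}\le G+E.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:descent}}
Both $w^{(t)}$ and $u^{(t)}$ are determined before the samples of iteration $t$ are drawn. Thus
\[
\EE f(w^{(t+1)})\le\EE f(w^{(t)})-\gamma\EE\ip{\nabla f(w^{(t)}),u^{(t)}}+\frac{\gamma\theta}2\Big(\EE\norm{u^{(t)}}^2+\frac{\sigma^2}n\Big).
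\]
Sum over $t<T$ and divide by $\gamma T$. By \eqref{eq:basic} and the Cauchy--Schwarz inequality,
\[
(1-\theta/2)G^2-2EG\le Q^2.
\]
Hence $G\le(Q+2E)/(1-\theta/2)\le(1+\theta)(Q+2E)$.\qed

\subsection{Proof of Lemma~\ref{lem:var}}
Let $\tilde w=\theta zKw$. Then $\tilde w^{(0)}=0$, and
\[
w-\tilde w=Hw=-\gamma zK(u+\bar\xi),\qquad(1-z)\tilde w=\theta z(w-\tilde w).
\]
By Lemma~\ref{lem:filter}, $Y:=L\nt{w-\tilde w}\le G+\sigma\sqrt{\theta/n}$. Split
\[
\nabla f(\vx)=\big[\nabla f(\vx)-\nabla f(\tilde{\mathbf w})\big]+\big[\nabla f(\tilde{\mathbf w})-\nabla f(\mathbf 0)\big]+\nabla f(\mathbf 0),
\]
where the last sequence is constant for $t\ge0$, and apply $H$ to each part.
\begin{itemize}
\item The first part has norm at most $E+Y$, so it contributes at most $2(E+Y)$.
\item For the second part, use $H=K(1-z)$. It contributes at most $\theta^{-1}L\nt{(1-z)\tilde w}\le Y$.
\item The third part becomes $(1-\theta)^t\nabla f(\mathbf 0)$, whose norm is at most $\sqrt{2L\Delta/(\theta T)}=\sqrt{2\Delta/(\gamma T)}$.
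\end{itemize}
The total is at most $2E+3G+3\sigma\sqrt{\theta/n}+\sqrt{2\Delta/(\gamma T)}$. By Cauchy--Schwarz, the last two terms sum to at most $\sqrt{20}\,Q$.\qed

\subsection{Proof of Lemma~\ref{lem:dev}}
Write $X=\nt{H\nabla f(\vx)}$. By \eqref{eq:gap} and Lemma~\ref{lem:filter},
\[
L\nt{\hat x-w}\le\theta(2\nu\sigma+\mu X).
\]
Since $V=VJ$ and $1-z=(1-z+\theta z)H$, the last identity in \eqref{eq:rep} becomes
\[
\vx-\hat\vx=-\gamma z\Big[(R-U)\vxi+VJ\nabla f(\vx)+\big((1-z)S+\theta zS\big)H\nabla f(\vx)\Big].
\]
Together with \eqref{eq:basic}, this gives
\[
L\nt{\vx-\hat\vx}\le\theta\big[\nu\sigma+\mu(G+E)+(\mu+\theta\mu^2)X\big].
\]
Add the two bounds.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}
We have $\theta\le\eta\le1/40$. Lemmas~\ref{lem:dev}, \ref{lem:var} and~\ref{lem:descent} give
\[
E\le3\theta\nu\sigma+\eta(5.05E+7.075G+10.125Q)\le3\theta\nu\sigma+\eta(20E+18Q).
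\]
Thus $E\le6\theta\nu\sigma+36\eta Q$. By \eqref{eq:basic}, the left side of \eqref{eq:main} is at most $G+2E\le(1+\eta)Q+4.05E$. This proves \eqref{eq:main}. Substituting the stated stepsize proves \eqref{eq:rate}.

Now take $\gamma=(2n\Delta/(L\sigma^2T))^{1/2}$, which is the stated stepsize for large $T$. Then
\[
Q^2=\sqrt2\,\sigma\sqrt{L\Delta/(nT)},\qquad\theta\nu\sigma\le Q\sqrt{2\theta n\nu^2}.
\]
The right side of \eqref{eq:main} is therefore $(1+o(1))Q$. It is at most $2^{1/4}Q$ once $\theta(\mu+n\nu^2)\le1/C$. Since $\theta^2=2nL\Delta/(\sigma^2T)$, the bound on $\cT$ follows.\qed

\section{Proofs of the Lower Bounds}\label{app:lower}
\subsection{Proof of Lemma~\ref{lem:slow}}
Put $g=\sqrt{2\epsilon}$ and $b_0=\Delta/(2g)$. Use exact gradients, and let every $f_i$ be the function on $\RR$ with derivative $\min\{g,(g+L(x+b_0))_+\}$. It is $L$-smooth, and its initial gap is $\Delta/2+\epsilon/L\le\Delta$. All gradients lie in $[0,g]$, so \eqref{eq:rep} gives $|\hat x^{(t)}|\le\gamma g(t+[U]_2)$. This is at most $b_0$ whenever $t\le\Delta/(4\gamma\epsilon)-[U]_2$. For such $t$, $|f'(\hat x^{(t)})|^2=2\epsilon$.\qed

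\subsection{Proof of Lemma~\ref{lem:hide}}
Let $\delta\le1/10$ be a small absolute constant, and put $C_0=5/\delta$ and $g_i=\delta Lr_i$. Let $b_i^{(t)}$ be the scalar iterates of \eqref{eq:pp} when node $i$ always receives the gradient $g_i$. The set $\mathcal P_i=\{b_i^{(t)},\hat b^{(t)}:t<k\}$ has at most $2k$ points.

Convolve the indicator of the $r_i$-neighborhood of $\mathcal P_i$ with a fixed smooth probability density, scaled to be supported in $[-r_i/2,r_i/2]$. The result $\omega_i:\RR\to[0,1]$ satisfies
\[
\omega_i=1\text{ on }\mathcal P_i,\qquad\int\omega_i\le4kr_i,\qquad|\omega_i'|\lesssim r_i^{-1},\qquad|\omega_i''|\lesssim r_i^{-2}.
\]
Fix a smooth $\chi:\RR\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Add two scalar coordinates $b,b'$, and define
\begin{equation}\label{eq:hard}
f_i(a,b,b')=q_i(a)+g_i\int_0^b\omega_i+g_ir_i\,\chi\Big(\frac{\norm a}{r_i}\Big)\big(1-\omega_i(b)\big)\sin\frac{b'}{r_i}.
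\end{equation}
The noise is the same as for $q_i$ and acts only on $a$. The Hessian of the last two terms has norm $O(\delta L)$, independently of the dimension. Hence $f_i$ is $L$-smooth for small $\delta$. Also,
\[
f_i(0)-\inf f_i\le\Delta/2+(4k+1)\delta Lr_i^2\le\Delta.
\]

\emph{Case (i).} Omit the last term of \eqref{eq:hard}, so that the coordinates decouple. For $t<k$ we have $\partial_bf(\hat x^{(t)})=\delta L\bar r$. For $k\le t<T$ we have $\EE\norm{\nabla_af(\hat x^{(t)})}^2\ge L^2\bar r^2/4$. In both ranges the expected squared gradient exceeds $\epsilon$.

\emph{Case (ii).} Work on the event in (ii). We claim that, for $t<T$, node $i$ has $a$-coordinate $a_i^{(t)}$ and $b'=0$, and that its $b$-coordinate is $b_i^{(t)}$ if $t<k$. At $b'=0$, the last term of \eqref{eq:hard} has zero derivatives in $a$ and $b$, and its derivative in $b'$ is $g_i\chi(1-\omega_i)$. At the iterate of node $i$ this vanishes: $\omega_i=1$ for $t<k$, and $\chi=0$ for $t\ge k$. The claim follows by induction.

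Thus $\hat x^{(t)}$ has $b'=0$. If $\norm{\hat a^{(t)}}\ge\bar r/4$, then $\norm{\nabla_af(\hat x^{(t)})}\ge L\bar r/8$. Otherwise $\chi(\norm{\hat a^{(t)}}/r_i)=1$ for every $i$ with $r_i\ge\bar r/2$, and so at $\hat x^{(t)}$
\[
\partial_bf+\partial_{b'}f=\frac1n\sum_ig_i\big[\omega_i+\chi(1-\omega_i)\big]\ge\frac1n\sum_{i:\,r_i\ge\bar r/2}g_i\ge\frac{\delta L\bar r}2.
\]
In either case $\norm{\nabla f(\hat x^{(t)})}^2\ge\delta^2L^2\bar r^2/8=25\epsilon/8$. The event has probability at least $1/2$, so the expectation exceeds $\epsilon$ for every $t<T$.\qed

\subsection{Proof of Lemma~\ref{lem:noise}}
(a) Put $\Lambda_k=\sigma\Sigma_k/\sqrt\epsilon$. We may assume $\Lambda_k\ge8C_0m_k$. We first show that a stepsize with $\gamma L\ge8C_0/\Lambda_k$ is not $(\epsilon,T)$-successful for any $T$.

In Lemma~\ref{lem:hide}, take $\zeta_i=0$, dimension $d\ge8nT$, and noise $N(0,\sigma^2I_d/d)$. By \eqref{eq:rep}, $\va=-\gamma z\Phi(\frac L2\va+\vxi)$. Solving this identity of formal power series gives
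\[
\va=-\gamma z\Gamma\vxi,\qquad\text{where}\quad\Phi=\Gamma\big(I+\tfrac{\gamma L}2z\Phi\big).
\]
No stability assumption is needed here. Multiply the second identity on the left by $e_i^\top$, or by $\pi_A^\top$ for $i=0$, and take the $\ell_2$ norm of the first $k$ coefficients. Since $\sum_{t<k}\norm{\Phi_t}_2\le m_k$, the corresponding norm for $\Gamma$ is at least $h_i/(1+\gamma Lm_k/2)$.

Write $a_0=\hat a$. Each $a_i^{(t)}$ is a centered isotropic Gaussian vector, and for $t\ge k$,
\[
\big(\EE\norm{a_i^{(t)}}^2\big)^{1/2}\ge\frac{\gamma\sigma h_i}{1+\gamma Lm_k/2}\ge\frac{4C_0\sigma h_i}{L\Lambda_k}=\frac{4\bar rh_i}{\Sigma_k}.
\]
The second step uses that the middle expression increases with $\gamma$.

If $h_0\ge\Sigma_k/2$, then condition (i) holds with $r_i=\bar r$. Otherwise $\bar h>\Sigma_k/2$, and we put $r_i=\bar rh_i/\bar h$. The root mean square of $a_i^{(t)}$ is then at least $2r_i$. Chebyshev's inequality gives $\Pr(\norm{a_i^{(t)}}<r_i)\le4/d$, so (ii) holds by a union bound. In both cases $kLr_i^2\le\Delta$, by the hypothesis on $L\Delta/\epsilon$. Lemma~\ref{lem:hide} proves the claim.

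For the remaining stepsizes, Lemma~\ref{lem:slow} gives
\[
N_\epsilon\ge\frac{L\Delta\Lambda_k}{32C_0\epsilon}-[U]_2\gtrsim\frac{L\Delta\Lambda_k}{\epsilon}.
\]

(b) Write the conclusion of (a) as $N_\epsilon\ge L\Delta\sigma\Sigma_k/(C_1\epsilon^{3/2})$. Choose $\sigma/\sqrt\epsilon=n\Sigma_k/(6C_1)$, and take $L\Delta/\epsilon$ large. Then (a) applies and gives $N_\epsilon\ge6L\Delta\sigma^2/(n\epsilon^2)$. The horizon $T=\lceil4L\Delta\sigma^2/(n\epsilon^2)\rceil$ is smaller than $N_\epsilon$, although $2\sigma\sqrt{L\Delta/(nT)}\le\epsilon$. Hence
\[
\cT\ge\frac{T\sigma^2}{L\Delta}\ge\frac{4\sigma^4}{n\epsilon^2}\gtrsim n^3\Sigma_k^4.\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:minimax}}
The upper bounds are \eqref{eq:s}. For the lower bounds, put
\[
\nu_\star=c^{-1}\sqrt{\tau_A\tau_B\min\{\tau_A,\tau_B\}},\qquad\mu_\star=\tau_A\tau_B/c.
\]

\emph{The network.} Split the nodes into two halves, and split each half into pairs. Let $P$ be the permutation matrix that swaps the nodes in every pair. Let $\mathbf s$ equal $1$ on one half and $-1$ on the other. With $\kappa=\sqrt{1-c}$, $\lambda_A=1-1/\tau_A$ and $\lambda_B=1-1/\tau_B$, define
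\[
\pi_A=\frac{\one+\kappa\mathbf s}n,\quad\pi_B=\frac{\one-\kappa\mathbf s}n,\quad A=\lambda_AP+\frac{\one\pi_A^\top}{\tau_A},\quad B=\lambda_BP+\frac{\pi_B\one^\top}{\tau_B}.
\]
Both matrices are positive, and $n\pi_A^\top\pi_B=c$. We have $\tilde A_t=\lambda_A^tP^t(I-A_\infty)$ and $\norm{I-A_\infty}_2=\norm{A_\infty}_2=\sqrt{1+\kappa^2}$, and likewise for $B$. This gives the bounds on $s_A$ and $s_B$, and also $[U]_2\le2\tau_B/c$. If $Pv=-v$, then $Av=-\lambda_Av$ and $Bv=-\lambda_Bv$.

\emph{The noise-free term.} Suppose that $\alpha L\ge8/(\tau_A\tau_B)$. Take $v\in\{\pm1\}^n$ with $Pv=-v$. In Lemma~\ref{lem:hide}, use dimension one, exact gradients and $\zeta_i=-\zeta v_i$, where $\zeta=\sqrt{L\Delta/2}$. The iterates and trackers have the form $\va^{(t)}=(-1)^{t-1}a_tv$ and $\alpha\vy^{(t)}=(-1)^{t-1}y_tv$, where $a_0=0$, $y_0=\alpha\zeta$, and
\[
a_{t+1}=\lambda_Aa_t+y_t,\qquad y_{t+1}=\lambda_By_t+\tfrac{\alpha L}2(a_{t+1}+a_t).
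\]
Put $\beta=1/\tau_{\max}$ and $\phi=1/\tau_A+\beta$. We claim that $y_t\ge\phi a_t\ge0$ for all $t$. If this holds at time $t$, then $(1+\beta)a_t\le a_{t+1}\le(1+\beta)y_t/\phi$. Therefore
\[
y_{t+1}\ge\Big(\frac{\lambda_B\phi}{1+\beta}+\frac{\alpha L}2\Big)a_{t+1}\ge\phi a_{t+1},
\]
because $\alpha L/2\ge4/(\tau_A\tau_B)\ge\phi(1/\tau_B+\beta)$. This proves the claim, and shows that $a_t\ge\alpha\zeta(1+\beta)^{t-1}$ for $t\ge1$.

For $t\ge k:=1+\lceil\tau_{\max}\log_2(\tau_A\tau_B)\rceil$, it follows that $La_t\ge8\zeta\ge C_0\sqrt\epsilon$. Condition (ii) of Lemma~\ref{lem:hide} holds with $r_i=\bar r$, and $kL\bar r^2\le\Delta$ by hypothesis. Thus every successful stepsize has $\gamma L<8/\mu_\star$. Lemma~\ref{lem:slow} now gives $N_\epsilon\gtrsim\mu_\star L\Delta/\epsilon$.

\emph{The noise terms.} Let $\psi_t=\sum_{l=0}^t\lambda_A^l\lambda_B^{t-l}$ and $\psi_{-1}=0$. For each pair $\{i,i'\}$, \eqref{eq:Phi} gives
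\[
\Phi_t(e_i-e_{i'})=c^{-1}(-1)^t(\psi_t+\psi_{t-1})(e_i-e_{i'}).
\]
Hence $\norm{e_i^\top\Phi_t}\ge\psi_t/(\sqrt2c)$. The numbers $\psi_t/(\tau_A\tau_B)$ form a probability distribution with mean $\tau_A+\tau_B-2$. Now take $k=\lceil2(\tau_A+\tau_B)\rceil\le5\tau_{\max}$. Markov's inequality gives $\sum_{t<k}\psi_t\ge\tau_A\tau_B/2$, and Cauchy--Schwarz then gives $h_i^2\ge\nu_\star^2/40$ for all $i\ge1$.

On the other hand, $h_i\le\sqrt{k/n}+|R|\lesssim\nu_\star$ by \eqref{eq:Rnorm}, so $\varrho_k\lesssim1$. Also $m_k\le k+3\mu_2\lesssim\mu_\star$. If $\nu_\star\sigma/\sqrt\epsilon\ge C\mu_\star$, Lemma~\ref{lem:noise}(a) gives $N_\epsilon\gtrsim\nu_\star\sigma L\Delta/\epsilon^{3/2}$. Otherwise the same bound follows from the noise-free term. Together with \eqref{eq:known}, this proves the lower bound on $N_\epsilon$. The argument for Lemma~\ref{lem:noise}(b), with $\nu_\star$ in place of $\Sigma_k$, gives $\cT\gtrsim n^3\nu_\star^4$.\qed

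\subsection{Proof of Theorem~\ref{thm:each}}
The upper bounds follow from Theorem~\ref{thm:upper} with $p=1$. For $k=k_\star$, the triangle inequality gives
\[
\Sigma_k\ge\nu_1/2-2\sqrt{k/n},\qquad m_k\le k+3\mu_2\le4\bar\mu.
\]
(a) If $\sigma^2/(n\epsilon)\ge\Lambda/2$, use \eqref{eq:known}. Otherwise $\sigma\Sigma_k/\sqrt\epsilon\ge\Lambda/4-\sqrt{2k\Lambda}\ge\Lambda/8$, and Lemma~\ref{lem:noise}(a) applies.

\noindent(b) Here $\Sigma_k\ge\nu_1/4$, and Lemma~\ref{lem:noise}(b) applies.

\noindent(c) Use Lemma~\ref{lem:noise}(b) with $k=1$. Since $\Phi_0=I/c$, we have $\Sigma_1\ge1/c$ and $m_1\le2+1/c$.\qed

\section{Proofs for Specific Topologies}\label{app:top}
\subsection{Proof of Proposition~\ref{prop:ds}}
\emph{Upper bound.} Put $\tilde W_t=W^t-J$. Here $c=1$, $U=V=0$ and $S_t=(t+1)\tilde W_t$. Also $n\nu_2^2=\cV\ge\norm{R_0}_F^2=n-1$. Since $\tilde W_t$ is the average of $R_0,\dots,R_t$, Hardy's inequality gives $\sum_t\norm{\tilde W_t}_2^2\le4\cV$. Direct multiplication shows that
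\begin{equation}\label{eq:semi}
\tilde W_{t+k}=\tilde W_k\tilde W_t,\qquad R_{t+k}=\tilde W_kR_t+(R_k-\tilde W_k)\tilde W_t.
\end{equation}
Use these identities with $k\in\{t,t+1\}$, sum over $t$, and apply Cauchy--Schwarz. This gives $[\tilde W]_2\le8\cV$ and $[R]_2\le16\cV$. As $[S]_2\le[\tilde W]_2^2$, we have $\mu_2\le16\cV$. Theorem~\ref{thm:upper} yields $\cT\lesssim n\cV^2$.

\emph{Normal matrices.} On an eigenvector with eigenvalue $\lambda\ne1$, the matrix $R_t$ acts as $\lambda^t-t\lambda^{t-1}(1-\lambda)$. With $\rho=|\lambda|^2$, the squared moduli sum to
\[
v(\lambda)=\frac1{1-\rho}-\frac{2\operatorname{Re}(\bar\lambda(1-\lambda))}{(1-\rho)^2}+\frac{|1-\lambda|^2(1+\rho)}{(1-\rho)^3}=\frac{2|1-\lambda|^2}{(1-\rho)^3}.
\]
By \eqref{eq:semi}, the terms with $t\ge k$ contribute at most $\big(|\lambda|^k+k|\lambda|^{k-1}(1-\rho)/\sqrt2\big)^2v(\lambda)$. This is at most $v(\lambda)/2$ when $k(1-\rho)\ge10$. Therefore
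\begin{equation}\label{eq:Vk}
\cV_k:=\sum_{t<k}\norm{R_t}_F^2\ge\frac12\sum_{j:\,1-|\lambda_j|^2\ge10/k}v(\lambda_j).
\end{equation}

\emph{Lower bound.} The four listed matrices are normal and invariant under a transitive group of permutations. Thus $h_1=\dots=h_n$ and $n\Sigma_k^2\ge\cV_k$. Also $m_k\le k+\sqrt{k\cV_k}$. By Lemma~\ref{lem:noise}(b), $\cV_k\ge Ck$ implies $\cT\gtrsim n\cV_k^2$. We take $k=\lceil\delta\cV\rceil$ for a small absolute constant $\delta$.
\begin{itemize}
\item \emph{Directed ring.} Here $|1-\lambda_j|^2=1-|\lambda_j|^2=\sin^2(\pi j/n)$ for the frequencies $0<j<n$. Hence $\cV\asymp n^4$, and the gaps $1-|\lambda_j|^2$ are $\gtrsim n^{-2}$.
\item \emph{Torus.} For nonzero frequencies $j\in\mathbb Z^2$ with $\norm j_\infty\le\sqrt n/2$, both $1-\lambda_j$ and $1-\lambda_j^2$ are $\asymp\norm j^2/n$. Hence $\cV\asymp n\log n$, and the gaps are $\gtrsim1/n$.
\item \emph{Exponential graph.} The offsets are $0,1,2,\dots,2^{m-1}$ modulo $n$. At each nonzero frequency, one offset contributes $-1$ and cancels the self-loop, so $|\lambda_j|\le(m-1)/(m+1)$. Each residue is a sum of three offsets in $O(1)$ ways. Therefore $\sum_j|\lambda_j|^6=\norm{W^3}_F^2\lesssim n/m^3$. Only $O(n/m^3)$ eigenvalues have modulus above $1/2$, and each has $v(\lambda_j)\lesssim m^3$. Hence $\cV\asymp n$.
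\item \emph{Undirected ring.} For $0<|j|\le n/2$, both $1-\lambda_j$ and $1-\lambda_j^2$ are $\asymp j^2/n^2$. Hence $\cV\asymp n^2$.
\end{itemize}
In the first three cases, every nontrivial eigenvalue is counted in \eqref{eq:Vk} for large $n$, so $\cV_k\ge\cV/2\ge Ck$. For the undirected ring, the frequencies $|j|\gtrsim\delta^{-1/2}$ are counted, so $\cV_k\gtrsim\sqrt\delta\,n^2$. This again exceeds $Ck$ for small $\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:tree}}
Assumption~\ref{as:net} holds with $\pi_A=\pi_B=e_r$ and $c=n$. Fix nodes $i$ and $j$, and let $\ell(v)\le D$ be the distance from $v$ to $r$. Let $(Y_k)$ be the Markov chain with transition matrix $A$ started at $i$, and let $\tau$ be its hitting time of $r$. Then
\[
e_i^\top\tilde A_k=\EE\big[1_{\{k<\tau\}}(e_{Y_k}-e_r)^\top\big],\qquad\tilde B_le_j=1_{\{l<\ell(j)\}}(e_{\nx^l(j)}-e_r).
\]
Let $n_t$ count the pairs $(k,l)$ of nonnegative integers with $k+l=t$, $k<\tau$ and $l<\ell(j)$. Let $n_t'$ count those pairs that also satisfy $Y_k=\nx^l(j)$. We obtain
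\begin{equation}\label{eq:entries}
n(U_t)_{ij}=-1_{\{t<\ell(j)\}},\qquad n(V_t)_{ij}=-\Pr(t<\tau),\qquad n(S_t)_{ij}=\EE[n_t+n_t'].
\end{equation}
The time $\tau$ is stochastically dominated by a sum $\bar\tau$ of $D$ independent geometric variables of mean $2$. Put $q_t=\Pr(\bar\tau>t-D)$, so that $\sum_tq_t=3D$. We have $n_t\le D$ and $|n_t-n_{t-1}|\le1$. Moreover, $n_t=n_{t-1}=0$ unless $\tau>t-D$.

It remains to control $n_t'$. Every pair that it counts satisfies $k-\ell(Y_k)=t-\ell(j)$. There is an edge from $\pr(v)$ to $v$, so $\ell(\pr(v))\le\ell(v)+1$. Thus $k-\ell(Y_k)$ is nondecreasing in $k$, and it increases whenever the chain stays in place. Once a first pair has been counted, no further pair is counted after the next lazy step. The first counted $k$ is a stopping time, and each step is lazy with probability at least $1/2$. Hence $\EE n_t'\le2\Pr(n_t'\ge1)\le2q_t$, and likewise $\EE n_{t-1}'\le2q_t$.

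The entries of $U_t$, $V_t$, $S_t-S_{t-1}$ and $S_t$ are therefore bounded in absolute value by $q_t/n$, $q_t/n$, $3q_t/n$ and $(D+2)q_t/n$, respectively. A matrix with entries bounded by $x/n$ has spectral norm at most $x$ and row norms at most $x/\sqrt n$. This gives $\mu_2\le9D$ and $\nu_2\le6\sqrt{3D/n}$. Finally, the middle term of \eqref{eq:rate} is at most a constant times
\[
\Big(\sigma\sqrt{\frac{L\Delta}{nT}}\Big)^{2/3}\Big(\frac{DL\Delta}T\Big)^{1/3},
\]
so it is absorbed by the other two terms. The bound on $\cT$ follows from Theorem~\ref{thm:upper}.\qed

\subsection{Proof of Remark~\ref{rem:lazy}}
Label the nodes $0,\dots,n-1$, with root $0$, $\pr(i)=i-1$ and $\nx(j)=j+1$ modulo $n$ for $i,j\neq0$. Formula \eqref{eq:entries} remains valid for the non-lazy chain. Now $n_t'=t+1$ if $j\ge1$ and $i-j=t$, and $n_t'=0$ otherwise. At these entries, $(\Phi_t)_{ij}\ge(t-1)/n$, which gives $\Sigma_n\gtrsim\sqrt n$. Each $R_t$ with $t<n$ is a matrix with entries $O(1/n)$ plus two partial permutation matrices with coefficients of modulus at most $1$. Hence $m_n\lesssim n$, and Lemma~\ref{lem:noise}(b) gives $\cT\gtrsim n^5$.\qed

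\end{document}
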